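\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathit{OPT}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Optimal inapproximability of matroid rank reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{rank reduction problem} asks for the fewest elements whose deletion lowers the rank of an $m$-element matroid, or of an intersection of matroids, by at least $k$. We prove optimal lower bounds on its approximability, already for $k=1$, assuming that the clique problem has no randomized fixed-parameter algorithm. There is no $O(m^{1-\eps})$-approximation for duals of transversal matroids, nor for transversal matroids with costs. There is no $O(m^{1/2-\eps})$-approximation for the intersection of two partition matroids with unit capacities, while a ratio of $2\sqrt{m}$ can be achieved. Our proof also shows that network flow interdiction on $n$ vertices has no $O(n^{1-\eps})$-approximation, which matches the algorithm of Chestnut and Zenklusen. All these bounds follow from a gap theorem for the smallest set violating Hall's condition.
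\end{abstract}

\section{Introduction}

Hall's theorem suggests a natural optimization problem: Given a bipartite graph with sides $A$ and $B$, find a smallest set $Y\subseteq B$ having fewer than $|Y|$ neighbors. One matching computation tells whether such a \emph{violator} exists, but finding a smallest one is NP-hard~\cite{McC83}, and W[1]-hard when parameterized by its size~\cite{GKO12}. In the language of matroids, the task is to delete as few elements as possible from the dual of a transversal matroid so that its rank drops.

This is a special case of the \emph{rank reduction problem} of Joret and Vetta~\cite{JV15}, where the rank has to drop by a prescribed amount $k$. They proved that the problem is NP-hard for the intersection of two partition matroids. They also proved that an $O(m^{\eps})$-approximation for transversal matroids with $m$ elements gives an $O(n^{4\eps})$-approximation for the densest $k$-subgraph problem on $n$ vertices, and they asked for strong inapproximability bounds that do not depend on the conjectured hardness of that problem.

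The route through densest $k$-subgraph has two limitations. That problem has an $O(n^{1/4+\eps})$-approximation~\cite{BCC10}, so the reduction cannot exclude a ratio above $m^{1/16}$. Moreover, its known worst-case lower bounds are not polynomial: They are $2^{(\log n)^{1-\eps}}$ under the Satisfiability Hypothesis~\cite{Man17}, and a constant under $\mathrm{P}\neq\mathrm{NP}$ (see~\cite{Ras26}). Polynomial bounds for it and for its hypergraph version come from conjectures on planted random instances~\cite{CDM17}. For recent algorithms on other classes of matroids we refer to~\cite{CXZ26}.

In this paper we obtain optimal bounds from a worst-case assumption. The assumption holds if the clique problem has no randomized fixed-parameter algorithm. It also holds under the randomized Satisfiability Hypothesis. First, we show that in a bipartite graph of size $n$ it is hard to tell whether there is a violator of size at most $n^{\eps}$ or none of size at most $n^{1-\eps}$. Consequently, rank reduction has no $O(m^{1-\eps})$-approximation on duals of transversal matroids, nor on transversal matroids with costs, even for $k=1$. A ratio of $m$ is easy to achieve on every matroid.

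Secondly, we consider the intersection of two partition matroids with unit capacities, where one deletes edges from a bipartite multigraph in order to lower its matching number. We give a $2\sqrt{m}$-approximation and rule out an $O(m^{1/2-\eps})$-approximation. On simple graphs we rule out an $O(m^{1/3-\eps})$-approximation.

Thirdly, we settle the approximability of network flow interdiction, a classical problem~\cite{Woo93} in which edges are deleted within a budget so as to minimize the maximum flow. Chestnut and Zenklusen~\cite{CZ17} gave a $2(n-1)$-approximation, and a reduction from densest $k$-subgraph. We show that there is no $O(n^{1-\eps})$-approximation. As far as we know, no polynomial lower bound under a worst-case assumption has been published for any of these problems.

The gap theorem is proved in two steps. The first, a randomized variant of Lin's threshold graph construction~\cite{Lin18}, creates an arbitrarily large constant gap. The second step is the main new idea. We put a copy of the graph at every point of a vector space over $\F_q$, and we link the copies along random directions, one for each vertex of $A$. A violator of size $w$ spreads over a subspace with fewer than $q^{w}$ points. A violator that is much larger in each copy has to extend in many independent directions, and the polynomial method then forces it to be huge. Thus the constant gap moves into the exponent.

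We point out what is not proved here. Our assumption is stronger than $\mathrm{P}\neq\mathrm{NP}$, and our bounds do not cover transversal matroids with \emph{unit} costs, the case for which the question in~\cite{JV15} was first raised. We come back to both points at the end of Section~\ref{sec:transversal}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and undirected, and they are simple unless they are called multigraphs. As in~\cite{JV15}, $|G|$ and $||G||$ count the vertices and the edges of $G$, and $\mu(G)$ is its matching number. The set of neighbors of a vertex set $Y$ is $N_G(Y)$.

Let $H$ be a bipartite graph with bipartition $(A,B)$. A \emph{violator} is a set $Y\subseteq B$ with $|N_H(Y)|<|Y|$. We write $h(H)$ for the minimum size of a violator, with $h(H)=\infty$ if there is none. By Hall's theorem, a subset of $B$ can be covered by a matching if and only if it contains no violator.

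We refer to~\cite{Sch03} for background on matroids. Let $r$ be the rank function of a matroid, or of an intersection of two matroids, on a ground set $E$ with $m$ elements. Given an integer $k$ with $1\leq k\leq r(E)$, the \emph{rank reduction problem} asks for a smallest $X\subseteq E$ with $r(E\setminus X)\leq r(E)-k$. In the version \emph{with costs}, each element has a positive cost and the total cost of $X$ is minimized.

The graph $H$ is a \emph{model} of a \emph{transversal matroid} on each of its two sides, a set being independent when some matching covers it. The circuits of the matroid on $B$ are the inclusion-wise minimal violators. Duals of transversal matroids are known as \emph{strict gammoids}. Deleting a set from the dual of a matroid $M$ lowers the rank exactly when the set contains a circuit of $M$. Both kinds of matroids are given in the input by a model.

A \emph{partition matroid} is given by a partition of $E$ and a capacity for each class, and its independent sets are those that respect the capacities. Two partition matroids with unit capacities define a bipartite multigraph, with one vertex per class and one edge per element. Their common independent sets are the matchings of this multigraph.

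The problem \emph{Clique} asks whether a graph $G$ has a clique on $\ell$ vertices. Our lower bounds assume the following.

\medskip
\noindent\textbf{Clique hypothesis.} \emph{No bounded-error randomized algorithm solves Clique in time $2^{O(\ell^{14})}|G|^{O(1)}$.}
\medskip

Since Clique is W[1]-complete~\cite{DF95}, the hypothesis holds unless all of W[1] has randomized fixed-parameter algorithms. It also follows from the randomized version of the Satisfiability Hypothesis~\cite{SH90,MIT26}, which says that for no $\gamma>0$ can 3SAT with $s$ clauses be solved in time $2^{O(s^{1-\gamma})}$. Indeed, split the clauses evenly into $\ell=\lceil s^{1/15}\rceil$ groups. Create a vertex for each satisfying assignment of the variables of each group, and join consistent assignments of different groups. This graph has $2^{O(s^{14/15})}$ vertices, and it has an $\ell$-clique if and only if the formula is satisfiable. A failure of the clique hypothesis would thus solve 3SAT in time $2^{O(s^{14/15})}$. We do not use the Exponential Time Hypothesis, whose recent refutation is discussed in~\cite{MIT26}.

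Approximation algorithms run in polynomial time. In our lower bounds they may be randomized, and by repetition we may assume that they fail with probability at most $1/100$.

\section{Transversal Matroids}
\label{sec:transversal}

We begin with the elementary upper bound that the results of this section will match.

\begin{theorem}
\label{thm:easy}
The rank reduction problem with costs has an $m$-approximation on every class of matroids whose rank function can be computed in polynomial time.
\end{theorem}
\begin{proof}
Sort the elements by increasing cost, and output the shortest prefix whose deletion lowers the rank by $k$. Let $e$ be its last element. Every feasible set contains $e$ or a later element, so it costs at least as much as $e$. The prefix costs at most $m$ times as much as $e$.
\end{proof}

We now turn to lower bounds on the approximability of $h(H)$. The first lemma produces a constant gap, with a small margin in Hall's inequality that will be needed later. It rests on a sharp threshold: Among many random sets, $\ell$ given vertices lie together in many, while $\ell+1$ vertices lie together in few. Using such a threshold to create a gap from Clique is an idea of Lin~\cite{Lin18}.

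\begin{lemma}
\label{lem:constant}
For each integer $C\geq1$ there is a randomized algorithm with the following behavior. Given a graph $G$ and an integer $\ell\geq3$, it outputs in time $2^{O(\ell^3)}|G|^{O(1)}$ an integer $w\geq2$ with $w=O(\ell^{13})$, and a bipartite graph $H_0$ with bipartition $(A_0,B_0)$ in which every vertex of $B_0$ has degree between $1$ and $w$. With probability at least $9/10$,
\begin{enumerate}[(i)]
\item if $G$ has an $\ell$-clique, then $h(H_0)\leq w$;
\item otherwise $|Y|\leq(1-1/w)\,|N_{H_0}(Y)|$ for every $Y\subseteq B_0$ with $|N_{H_0}(Y)|\leq Cw$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
$$
s:=\binom{\ell}{2},\qquad L:=4Cs\ell,\qquad J:=3\ell L,\qquad \omega:=JL^2,\qquad g:=\ell\omega+1,\qquad w:=2sg.
$$
Thus $w=O(\ell^{13})$. Let $p$ be the least positive integer with $p^{\ell}\geq|G|$ and $p\geq(2gL^{\ell+1})^2$, and add isolated vertices to $G$ until it has $p^{\ell}$ vertices. This multiplies $|G|$ by at most $2^{O(\ell^3)}$. Let $z:=2gp^{\ell}$. Choose subsets $V_1,\dots,V_z$ of $V(G)$ by putting each vertex in each subset independently with probability $1/p$.

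The side $A_0$ is the disjoint union of a set $P_v$ of size $\omega$ for each $v\in V(G)$ and a set $Q_i$ of size $2s-1$ for each $i\in\{1,\dots,z\}$. For each index $i$ and each edge $uv$ of $G[V_i]$, the side $B_0$ has two vertices, both with neighborhood $P_u\cup P_v\cup Q_i$. Their degree is $2\omega+2s-1\leq w$. The time bound is clear.

Suppose that $G$ has an $\ell$-clique $K$. The number of indices $i$ with $K\subseteq V_i$ has mean $2g$ and variance at most $2g$. By Chebyshev's inequality it is at least $g$, except with probability $2/g\leq1/10$. Pick $g$ such indices, and let $Y$ consist of the vertices of $B_0$ created for these indices and the edges of $K$. Then
$$
|Y|=2sg=w\qquad\text{and}\qquad |N_{H_0}(Y)|=\ell\omega+(2s-1)g=w-1,
$$
which proves (i).

Now suppose that $G$ has no $\ell$-clique. Say that an index $i$ is \emph{crowded} for a set $X\subseteq V(G)$ if $|V_i\cap X|>\ell$. For a fixed $X$ of size $L$, the indices are crowded independently, each with probability at most $(L/p)^{\ell+1}$. So at least $J$ of them are crowded with probability at most
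$$
\left(z\Big(\frac Lp\Big)^{\ell+1}\right)^{J}=\left(\frac{2gL^{\ell+1}}{p}\right)^{J}\leq p^{-J/2}.
$$
There are at most $p^{\ell L}$ choices for $X$. Hence, except with probability $p^{-\ell L/2}\leq1/10$, every set of at most $L$ vertices has fewer than $J$ crowded indices. Assume that this is the case.

Let $Y\subseteq B_0$ be nonempty with $|N_{H_0}(Y)|\leq Cw$. Let $X$ be the set of vertices $v$ with $P_v\subseteq N_{H_0}(Y)$, and let $I$ be the set of indices $i$ with $Q_i\subseteq N_{H_0}(Y)$. Then
$$
|N_{H_0}(Y)|=\omega|X|+(2s-1)|I|\qquad\text{and}\qquad 2\leq|X|\leq Cw/\omega\leq L.
$$
The vertices of $Y$ with index $i$ come from edges of $G[V_i\cap X]$. If $i$ is not crowded for $X$, then there are at most $s-1$ such edges, because $G$ has no $\ell$-clique. If $i$ is crowded, then there are at most $L^2/2$. Therefore,
$$
|Y|\leq(2s-2)|I|+JL^2=(2s-2)|I|+\omega\leq\frac{2s-2}{2s-1}\,|N_{H_0}(Y)|,
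$$
where the last step uses $|X|\geq2$. Since $2s-1\leq w$, this proves (ii).
\end{proof}

To amplify this gap we need a geometric lemma. Its proof is the argument for the joints problem due to Guth and Katz~\cite{GK10}, Kaplan, Sharir and Shustin~\cite{KSS10}, and Quilodr\'an~\cite{Qui10}, which builds on the work of Dvir~\cite{Dvi09}. We give the details, since we need a version in which the points lie in a space of larger dimension.

\begin{lemma}
\label{lem:joints}
Let $q$ be a prime, let $D\geq1$ be an integer, let $0<\eta\leq1$, and let $S\subseteq\F_q^{M}$ be nonempty. Suppose that for every $x\in S$, the linear subspaces $U$ of $\F_q^M$ with $|S\cap(x+U)|\geq\eta|U|$ together span a subspace of dimension at least $D$. Then $|S|\geq(\eta q/D)^{D}$.
\end{lemma}
\begin{proof}
Call a subspace $U$ as in the statement \emph{rich at $x$}. For each $x\in S$, fix $D$ linearly independent vectors, each lying in a subspace that is rich at $x$. Let $\mathbb{K}$ be the algebraic closure of $\F_q$. There is a linear map $\pi:\mathbb{K}^M\to\mathbb{K}^D$ that sends each of these $|S|$ families to a basis. Indeed, the product of the corresponding determinants is a nonzero polynomial in the entries of $\pi$, and $\mathbb{K}$ is infinite.

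Let $d:=\lceil\eta q\rceil-1$, so that $d<\eta q\leq q$. The polynomials over $\mathbb{K}$ in $D$ variables of degree at most $d$ form a space of dimension
$$
\binom{d+D}{D}\geq\left(\frac{d+1}{D}\right)^{D}\geq\left(\frac{\eta q}{D}\right)^{D}.
$$
If the lemma fails, some nonzero polynomial of degree at most $d$ therefore vanishes on $\pi(S)$. Choose such a polynomial $f$ of minimum degree. It is not constant, as $S\neq\varnothing$.

Let $U$ be a nonzero subspace that is rich at $x\in S$. In coordinates on $U$, the map $u\mapsto f(\pi(x+u))$ is a polynomial of degree at most $d$. It vanishes on at least an $\eta$ fraction of $U$, and $\eta>d/q$. By the Schwartz--Zippel lemma it is the zero polynomial. So the derivative of $f$ at $\pi(x)$ in direction $\pi(u)$ is zero for all $u\in U$. By the choice of $\pi$, the gradient of $f$ vanishes at $\pi(x)$.

Thus all partial derivatives of $f$ vanish on $\pi(S)$. By minimality they are zero polynomials. This is impossible, since the degree of $f$ is positive and smaller than the characteristic $q$.
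\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}
\label{lem:amplify}
For each integer $t\geq2$ there is a randomized algorithm with the following behavior. The input is an integer $w\geq2$ and a bipartite graph $H_0$ with bipartition $(A_0,B_0)$ in which every vertex of $B_0$ has degree between $1$ and $w$. In time $2^{O(w\log w)}|H_0|^{O(1)}$ it outputs a bipartite graph $H$ without isolated vertices and, in unary, an integer $n\geq|H|+||H||$. With probability at least $9/10$,
\begin{enumerate}[(i)]
\item if $h(H_0)\leq w$, then $h(H)\leq n^{1/(t+3)}$;
\item if $|Y|\leq(1-1/w)\,|N_{H_0}(Y)|$ for every $Y\subseteq B_0$ with $|N_{H_0}(Y)|\leq2tw$, then $h(H)>n^{1-4/(t+3)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D:=tw$, and let $q$ be the least prime such that
\begin{equation}
\label{eq:q}
q\geq(2wD)^{t}\qquad\text{and}\qquad q^{w}\geq(4|H_0|)^{3}.
\end{equation}
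Let $V:=\F_q^{D+w}$ and $n:=q^{(t+3)w}$. By Bertrand's postulate, $n\leq2^{O(w\log w)}|H_0|^{O(1)}$.

Choose a vector $\rho_a\in V$ for each $a\in A_0$, independently and uniformly at random. For $b\in B_0$, let $U_b$ be the span of the vectors $\rho_a$ with $a\in N_{H_0}(b)$. Define $H$ on the sides $A:=A_0\times V$ and $B:=B_0\times V$ by
$$
N_H\big((b,x)\big):=N_{H_0}(b)\times(x+U_b),
$$
and discard the isolated vertices of $A$. The side $B$ has no isolated vertices. Since $|U_b|\leq q^w$, it follows from~\eqref{eq:q} that
$$
|H|+||H||\leq|H_0|\,q^{(t+1)w}\,(1+wq^{w})\leq n.
$$
The graph $H$ can be built in time polynomial in $n$.

To prove (i), let $Y_0$ be a violator of $H_0$ of size at most $w$, and let $U$ be the span of the vectors $\rho_a$ with $a\in N_{H_0}(Y_0)$. Then $\dim U<w$, and $U_b\subseteq U$ for every $b\in Y_0$. The neighborhood of $Y_0\times U$ is therefore $N_{H_0}(Y_0)\times U$. Hence $Y_0\times U$ is a violator of $H$, and its size is at most $wq^{w-1}\leq q^{w}=n^{1/(t+3)}$.

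The rest of the proof is devoted to (ii). We first record the only property of the random vectors that we use. It says that they form a subspace-evasive set, and the union bound proving it is standard (see~\cite{Gur11}).

\begin{claim}
\label{claim:evasive}
With probability at least $9/10$, for every set of $2D$ vertices of $A_0$, the corresponding vectors span a subspace of dimension at least $D$.
\end{claim}
\begin{proof}
Fix a sequence of $2D$ distinct vertices, and reveal their vectors one at a time. If the span has dimension less than $D$, then at $D$ or more steps the new vector falls in the span of the earlier ones, while that span has dimension less than $D$. Given the past, a step does so with probability at most $q^{-w}$. Summing over all sequences and all choices of $D$ steps bounds the probability of failure by
$$
|A_0|^{2D}\binom{2D}{D}q^{-wD}\leq\left(\frac{4|H_0|^2}{q^{w}}\right)^{D}\leq\frac1{10}.\qedhere
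$$
\end{proof}

Assume the conclusion of Claim~\ref{claim:evasive} and the hypothesis of (ii), and let $Y^*$ be any violator of $H$. A \emph{tile} is a set of the form $\{b\}\times(x+U_b)$. The tiles partition $B$. All vertices of a tile have the same neighborhood, which is at least as large as the tile.

\begin{claim}
\label{claim:tiles}
There is a union of tiles $Y$ whose neighborhood $T:=N_H(Y)$ satisfies $T\subseteq N_H(Y^*)$ and $|T|<|Y|\leq2|T|$.
\end{claim}
\begin{proof}
The union of the tiles that meet $Y^*$ has the same neighborhood as $Y^*$, so it is a violator. Among its subsets that are both unions of tiles and violators, let $Y$ be an inclusion-wise minimal one. Let $\Theta$ be a tile in $Y$. By minimality, $|Y\setminus\Theta|\leq|N_H(Y\setminus\Theta)|\leq|T|$. Also $|\Theta|\leq|N_H(\Theta)|\leq|T|$.
\end{proof}

For $Z\subseteq B$ and $x\in V$, let $Z_x:=\{b\in B_0:(b,x)\in Z\}$. We now prune $Y$, keeping the points where it is locally large.

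\begin{claim}
\label{claim:prune}
There is a nonempty set $Z\subseteq Y$ such that
\begin{enumerate}[(a)]
\item $|N_{H_0}(Z_x)|>2D$ whenever $Z_x\neq\varnothing$, and
\item $|Z\cap\Theta|\geq|\Theta|/(2w)$ for every tile $\Theta$ that meets $Z$.
\end{enumerate}
\end{claim}
\begin{proof}
For $Z\subseteq Y$ define
$$
\varphi(Z):=\sum_{x\in V}\Big(|Z_x|-(1-1/w)\,|N_{H_0}(Z_x)|\Big).
$$
The sets $N_{H_0}(Y_x)\times\{x\}$ are disjoint subsets of $T$. Hence
$$
\varphi(Y)\geq|Y|-(1-1/w)|T|>|T|/w.
$$
Start from $Z:=Y$ and apply the following two operations as long as possible.

If a point $x$ violates (a), remove $Z_x\times\{x\}$ from $Z$. By the hypothesis of (ii), the term of $x$ in $\varphi(Z)$ was at most $0$. It becomes $0$ and the other terms are unchanged, so $\varphi(Z)$ does not decrease.

If a tile $\Theta$ violates (b), remove $Z\cap\Theta$ from $Z$. Neighborhoods can only shrink, so $\varphi(Z)$ decreases by at most $|Z\cap\Theta|<|\Theta|/(2w)$. This happens at most once for each tile of $Y$.

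The total decrease is at most $|Y|/(2w)\leq|T|/w$. So the final set $Z$ has $\varphi(Z)>0$, and in particular it is nonempty.
\end{proof}

Let $S:=\{x\in V:Z_x\neq\varnothing\}$, and consider $x\in S$. By (b), for each $b\in Z_x$ at least a $1/(2w)$ fraction of $x+U_b$ lies in $S$. The subspaces $U_b$ with $b\in Z_x$ have the same span as the vectors $\rho_a$ with $a\in N_{H_0}(Z_x)$. By (a) and Claim~\ref{claim:evasive}, this span has dimension at least $D$. So Lemma~\ref{lem:joints} applies with $\eta=1/(2w)$, and together with~\eqref{eq:q} it gives
$$
|S|\geq\left(\frac{q}{2wD}\right)^{D}\geq q^{(1-1/t)D}=q^{(t-1)w}=n^{1-4/(t+3)}.
$$
For every $x\in S$, the set $T$ contains a vertex of the form $(a,x)$. Therefore
$$
|Y^*|>|N_H(Y^*)|\geq|T|\geq|S|,
$$
which proves (ii).
\end{proof}

Putting Lemmas~\ref{lem:constant} and~\ref{lem:amplify} together, we obtain the gap theorem.

\begin{theorem}
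\label{thm:main}
Assume the clique hypothesis, and let $0<\eps<1/2$. Given a bipartite graph $H$ without isolated vertices and an integer $n\geq|H|+||H||$ in unary, no randomized polynomial-time algorithm can distinguish the cases
$$
h(H)\leq n^{\eps}\qquad\text{and}\qquad h(H)>n^{1-\eps}.
$$
In particular, on such graphs with $h(H)<\infty$, the value $h(H)$ cannot be approximated within a factor of $O\big((|H|+||H||)^{1-\eps}\big)$.
\end{theorem}
\begin{proof}
Choose an integer $t\geq2$ with $4/(t+3)\leq\eps$. Given an instance $(G,\ell)$ of Clique with $\ell\geq3$, apply Lemma~\ref{lem:constant} with $C=2t$, and then Lemma~\ref{lem:amplify}. This takes time $2^{O(\ell^{13}\log\ell)}|G|^{O(1)}$, which also bounds $n$. With probability at least $4/5$, we have $h(H)\leq n^{\eps}$ if $G$ has an $\ell$-clique, and $h(H)>n^{1-\eps}$ otherwise. A polynomial-time distinguisher would thus contradict the clique hypothesis.

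For the last assertion, note that graphs with $h(H)=\infty$ are recognized by a matching algorithm. On the other graphs, an $O(n^{1-\eps})$-approximation distinguishes $h(H)\leq n^{\eps/3}$ from $h(H)>n^{1-\eps/3}$ once $n$ is large enough, and bounded values of $n$ are handled by brute force.
\end{proof}

All our remaining lower bounds are derived in the same way. We take a bipartite graph $H$ with bipartition $(A,B)$, no isolated vertices, and $h(H)<\infty$. We let $n:=|H|+||H||$, so that $h(H)<n$. We then build in polynomial time an instance of size $m=O(n^{c})$ whose optimum is exactly $h(H)$. By Theorem~\ref{thm:main}, this rules out an $O(m^{1/c-\eps})$-approximation for every $\eps>0$.

\begin{theorem}
\label{thm:transversal}
Assume the clique hypothesis, and let $\eps>0$. Even for $k=1$, the rank reduction problem has no $O(m^{1-\eps})$-approximation on duals of transversal matroids. The same holds for the problem with costs on transversal matroids.
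\end{theorem}
\begin{proof}
For the first statement, take the dual of the transversal matroid that $H$ defines on $B$. It has at most $n$ elements. Deleting a set lowers its rank if and only if the set contains a violator.

For the second, add to $H$ a new vertex $p_b$ adjacent only to $b$, for each $b\in B$. Take the transversal matroid on $A\cup\{p_b:b\in B\}$, which has at most $n$ elements and rank $|B|$. Give cost $1$ to each $p_b$ and cost $n$ to each element of $A$. A solution of cost less than $n$ has the form $\{p_b:b\in Y\}$ with $Y\subseteq B$. Deleting such a set lowers the rank if and only if $Y$ cannot be matched into $A$, that is, if and only if $Y$ contains a violator. So the optimum is $h(H)$.
\end{proof}

By Theorem~\ref{thm:easy}, the exponent in Theorem~\ref{thm:transversal} is best possible.

We close this section with two remarks on the reach of the method. In the proof of Theorem~\ref{thm:main} we have $\ell\leq w\leq\log_2 n$ and $|G|\leq n$. So the underlying instance of Clique can be solved in time $n^{O(\log n)}$, and this reduction should not be expected to give NP-hardness. Also, the costs in Theorem~\ref{thm:transversal} cannot simply be dropped. With unit costs and $k=1$, the problem on transversal matroids amounts to minimizing the submodular function $|N_H(Y)|-|Y|$ over nonempty sets $Y$, in a model where $B$ can be matched. This takes polynomial time. We do not determine the approximability of the unit-cost problem for general $k$.

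\section{Matchings in Bipartite Graphs}
\label{sec:matchings}

We move on to the intersection of two partition matroids with unit capacities. Here we are given a bipartite multigraph $G$ with $m$ edges, and we look for a smallest edge set $F$ with $\mu(G-F)\leq\mu(G)-k$. The problem is NP-hard even on simple graphs~\cite{JV15,ZRP09}. Costs are no longer available to protect the edges of $H$, but parallel edges can play their role.

\begin{theorem}
\label{thm:matching}
Assume the clique hypothesis, and let $\eps>0$. Even for $k=1$, the rank reduction problem on the intersection of two partition matroids with unit capacities has no $O(m^{1/2-\eps})$-approximation. If the corresponding bipartite graph is required to be simple, then it has no $O(m^{1/3-\eps})$-approximation.
\end{theorem}
\begin{proof}
Let $G$ be obtained from $H$ by replacing each edge with $n$ parallel edges, and by attaching to each $b\in B$ one pendant edge, its \emph{private edge}. Then $m\leq n^2$ and $\mu(G)=|B|$. Deleting the private edges of a violator lowers the matching number. Conversely, suppose that $|F|<h(H)$, and let $Y$ be the set of vertices of $B$ whose private edge is in $F$. Then $Y$ contains no violator, so $H$ has a matching that covers $Y$ and no other vertex of $B$. Since $|F|<n$, each edge of this matching has a copy outside $F$. These copies and the private edges of $B\setminus Y$ form a matching of size $|B|$ in $G-F$. Hence the optimum is $h(H)$.

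To get a simple graph $G'$, replace each vertex $v$ of $H$ with a complete bipartite graph on a left set $L_v$ and a right set $R_v$, where
$$
(|L_v|,|R_v|)=(n+1,n)\ \text{ if } v\in B,\qquad (|L_v|,|R_v|)=(n,n+1)\ \text{ if } v\in A.
$$
For each edge $ba$ of $H$ with $b\in B$, add a perfect matching between $L_b$ and $R_a$. For each $b\in B$, attach one private pendant edge to a vertex of $L_b$. The graph $G'$ is bipartite, has $O(n^3)$ edges, and has a matching that covers its left side $\bigcup_v L_v$.

Let $Y$ be a violator of $H$, and delete its private edges. The union of the sets $L_v$ with $v\in Y\cup N_H(Y)$ has $(n+1)|Y|+n|N_H(Y)|$ vertices, and only $n|Y|+(n+1)|N_H(Y)|$ neighbors. So the matching number drops.

Conversely, suppose that $|F|<h(H)$, and define $Y$ and a matching of $H$ covering $Y$ as before. For each edge $ba$ of this matching, choose an edge between $L_b$ and $R_a$ that is not in $F$. Choose also the private edges of $B\setminus Y$. For each $v$, exactly $n$ vertices of $L_v$ and at least $n$ vertices of $R_v$ remain uncovered. The graph $K_{n,n}$ has $n$ disjoint perfect matchings, and one of them avoids $F$. Thus the chosen edges extend to a matching of $G'-F$ that covers the left side. Again the optimum is $h(H)$.
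\end{proof}

The first exponent in Theorem~\ref{thm:matching} is optimal. The algorithm below takes the better of a greedy solution and a Lagrangian one. Lagrangian relaxation is a standard tool for interdiction problems (see~\cite{BCK03}).

\begin{theorem}
\label{thm:sqrt}
The rank reduction problem on the intersection of two partition matroids with unit capacities has a deterministic $2\sqrt{m}$-approximation.
\end{theorem}
\begin{proof}
Write $\mu:=\mu(G)$. For $Q\subseteq V(G)$, let $u(Q)$ be the number of edges with no endpoint in $Q$. If $|Q|\leq\mu-k$, then these edges form a feasible solution. By K\H{o}nig's theorem, the optimum is
$$
\OPT=\min\{u(Q):|Q|\leq\mu-k\}.
$$
Deleting an edge lowers the matching number by at most one, so $\OPT\geq k$.

Compute a minimum vertex cover. It has $\mu$ vertices, whose degrees sum to at most $2m$. Removing its $k$ vertices of smallest degree leaves a set $Q_1$ of size $\mu-k$ with
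$$
u(Q_1)\leq\frac{2mk}{\mu}\leq\frac{2m}{\mu}\,\OPT.
$$

Next, for each integer $\lambda$ with $2\leq\lambda\leq m+1$, find a set $Q$ minimizing $u(Q)+\lambda|Q|$. This is a minimum cut problem: Direct the edges from left to right with capacity $1$, and add arcs of capacity $\lambda$ from a source to the left side and from the right side to a sink. Let $Q_2$ be the set found for $\lambda=\OPT+1$. Then
$$
u(Q_2)+\lambda|Q_2|\leq\OPT+\lambda(\mu-k)<\lambda(\mu-k+1).
$$
It follows that $|Q_2|\leq\mu-k$, and that $u(Q_2)\leq\OPT+2\OPT(\mu-1)\leq2\mu\,\OPT$.

Return the best feasible solution among all those computed. Its ratio is at most $\min\{2m/\mu,\,2\mu\}\leq2\sqrt{m}$.
\end{proof}

For simple graphs, Theorems~\ref{thm:matching} and~\ref{thm:sqrt} place the best exponent between $1/3$ and $1/2$. We leave its value open.

\section{Network Flow Interdiction}
\label{sec:nfi}

An instance of \emph{network flow interdiction} consists of a graph with two terminals $s$ and $t$, a capacity and a cost for each edge, and a budget $\beta$. The goal is to delete edges of total cost at most $\beta$ so that the value of a maximum $s$--$t$ flow in the remaining graph is as small as possible. On graphs with $\nu$ vertices the problem has a $2(\nu-1)$-approximation~\cite{CZ17}. We show that its exponent cannot be improved.

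\begin{theorem}
\label{thm:nfi}
Assume the clique hypothesis, and let $\eps>0$. Network flow interdiction on graphs with $\nu$ vertices has no $O(\nu^{1-\eps})$-approximation, even if all capacities and costs are integers bounded by a polynomial in $\nu$.
\end{theorem}
\begin{proof}
Let $d(v)\geq1$ denote the degree of a vertex $v$ in $H$, and let
$$
\beta:=\sum_{a\in A}(d(a)-1)-1.
$$
Since $H$ has a violator and no isolated vertex, some vertex of $A$ has degree at least $2$, so $\beta\geq0$.

Add two vertices $s$ and $t$ to $H$. The following edges are \emph{wide} and have capacity $n$: the edges of $H$, each with cost $1$; an edge $sa$ with cost $d(a)-1$ for each $a\in A$; and an edge $bt$ with cost $d(b)-1$ for each $b\in B$. In addition, join each $b\in B$ to $t$ by its own path of length two, whose edges have capacity $1$ and cost $\beta+1$. These paths cannot be touched within the budget. The network has at most $2n+2$ vertices.

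Consider a vertex set $Z$ with $s\in Z$ and $t\notin Z$. Let $X:=Z\cap A$ and $Y:=Z\cap B$, and let $e$ be the number of edges of $H$ between $Y$ and $A\setminus X$. The number of edges of $H$ that leave $Z$ is
$$
2e+\sum_{a\in X}d(a)-\sum_{b\in Y}d(b).
$$
The other wide edges that leave $Z$ cost $\beta+1-\sum_{a\in X}(d(a)-1)+\sum_{b\in Y}(d(b)-1)$. So the wide edges leaving $Z$ have total cost
\begin{equation}
\label{eq:cut}
\beta+1+2e+|X|-|Y|\;\geq\;\beta+1+|N_H(Y)|-|Y|,
\end{equation}
with equality when $X=N_H(Y)$.

If $Y$ is a violator, take $Z:=\{s\}\cup Y\cup N_H(Y)$. By~\eqref{eq:cut}, the budget suffices to delete all wide edges leaving $Z$. The remaining cut has capacity $|Y|$, so the optimum is at most $h(H)$.

Conversely, suppose that deleting edges within the budget leaves a maximum flow of value $f<n$, and let $Z$ be the source side of a minimum cut. All wide edges leaving $Z$ have been deleted, so their total cost is at most $\beta$. By~\eqref{eq:cut}, the set $Y=Z\cap B$ is a violator. The path attached to each $b\in Y$ crosses the cut, and hence $f\geq|Y|\geq h(H)$. Thus the optimum is exactly $h(H)$, and Theorem~\ref{thm:main} completes the proof.
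\end{proof}

The network in this proof has $O(n)$ edges, so the lower bound also holds with the number of edges in place of $\nu$.

\end{document}
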